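\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\WW}{\mathbb W}
\newcommand{\Pol}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\ck}{\mathfrak c}
\newcommand{\zfc}{\textsf{ZFC}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Numerosities with the subset property exist in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E05, 03E65; secondary 03A05, 03C20.}

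\begin{abstract}
We prove in \zfc\ that the finite dimensional sets of tuples of natural
numbers carry a notion of size that obeys both Euclid's common notions and
Cantor's definitions of sum, product and order. In particular, a set is
smaller than another one exactly when it is \emph{equinumerous to a proper
subset} of it. The earlier constructions with this property rest on selective
or quasi-selective ultrafilters, which need not exist. Our numerosities are
also ``natural'': they are hypernatural numbers, obtained by counting along a
fine ultrafilter on the finite subsets of $\N$.
\end{abstract}

\maketitle

\section*{Introduction}

Cantor calls a set smaller than another one when the two are not equivalent,
but the first is equivalent to a \emph{subset} of the second. This paper deals
with the question whether that definition can be kept, with all sizes
comparable, when equipotency is replaced by an ``equinumerosity'' for which
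the whole is greater than the part. We call this requirement the
\emph{Subset Principle}.

The principle was isolated by F.~Katz \cite{katz}, who asserted that it has
models on the subsets of $\N$ that agree with the comparison of initial
segments. However, if initial segments are compared along an ultrafilter, then
the principle forces the ultrafilter to be quasi-selective, hence a P-point
\cite{dn,QSU}. Similarly, the numerosities of labelled sets of V.~Benci and
M.~Di Nasso \cite{bd} exist if and only if selective ultrafilters do.
A.~Blass, M.~Di Nasso and M.~Forti \cite{QSU} took the Subset Principle as
their axiom (E2) for sets of tuples, and obtained models from quasi-selective
ultrafilters. By a theorem of Shelah (see \cite{wi}), none of these
constructions is available in \zfc.

M.~Forti and G.~Morana Roccasalvo \cite{FM} required only that the greater set
be equinumerous to a \emph{superset} of the smaller one. They asked whether
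\zfc\ suffices, and they expected a negative answer for the ``natural''
equinumerosities of finitary sets. The superset form, which goes back to
\cite{bdf}, is also the subject of the preprints \cite{DFeu,Fo}, where it is
derived for arbitrary lines from a partition relation announced elsewhere. It
leaves one free to place the witness anywhere. The Subset Principle asks for a
witness inside a prescribed set, however thin, and the two forms are
explicitly kept apart in \cite{fom,Fo}.

Here we prove that the Subset Principle needs no hypothesis beyond \zfc. It
holds, on all finite dimensional point sets, for an equinumerosity that
respects Cartesian products and is natural in the sense of \cite{FM}. In
particular, the axioms (E1)--(E4) of \cite{QSU} have a model in every universe
of \zfc, including those without P-points.

The proof is a recursion of length $\ck=2^{\aleph_0}$, which meets two
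obstacles. First, a subset of prescribed size should be independent of the
fewer than $\ck$ sets already considered, but in \zfc\ such a family need not
even be split by a single set. Second, the difference of two sizes may turn
out to be infinite and yet smaller than the size of every infinite set.

The plan is the following. In Section \ref{sub} we state the theorem and
reduce it to a property of counting functions. In Section \ref{let} we remove
the first obstacle, by arranging the infinite sets in $\ck$ ranks so that
independent subsets are available within each rank. Section \ref{lim}
introduces the notion of largeness that is preserved along the recursion. In
Section \ref{con} we remove the second obstacle by means of $2$-adic
congruences. The proof is completed in Section \ref{main}, and Section
\ref{froq} collects some remarks and questions.

We refer to \cite{jech} for set theoretic background. The technique of
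independent matrices in Lemma \ref{sep} is due to Kunen \cite{ku} (see also
\cite{bk}), and Lemma \ref{probe} is a variant of the almost disjoint
refinements of \cite{bds}.

\section{The Subset Principle for point sets}\label{sub}

Let $\WW_0$ be the family of the \emph{finite dimensional point sets}, that
is, of the subsets of $\N\cup\N^2\cup\dots\cup\N^d$ for some $d$. Cartesian
products are identified with sets of concatenations, and $A,B$ are
\emph{multipliable} if concatenation is one-to-one on $A\times B$. The set of
components of a tuple $x$ is denoted by $\supp(x)$. We consider the following
principles for an equivalence relation $\approx$ on $\WW_0$. The first four
are taken from \cite{FM}.

\begin{description}
\item[\textsf{AP} (Aristotelian Principle)] $A\approx B$ if and only if
$A\setminus B\approx B\setminus A$.
\item[\textsf{UP} (Unit Principle)] $A\times\{n\}\approx A$ for every
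$n\in\N$.
\item[\textsf{PP} (Product Principle)] $A\approx A'$ and $B\approx B'$ imply
$A\times B\approx A'\times B'$, provided both pairs are multipliable.
\item[\textsf{NP} (Natural Transformation Principle)] $A\approx T[A]$ whenever
$T$ is one-to-one on $A$, preserves supports, and $T[A]\in\WW_0$.
\item[\textsf{SubP} (Subset Principle)] Exactly one of the following holds:
$A\approx B$; $A$ is equivalent to a proper subset of $B$; $B$ is equivalent
to a proper subset of $A$.
\end{description}

Let $\II$ be the set of all finite subsets of $\N$. A property of $F\in\II$
holds \emph{eventually} if it holds for all $F$ that include a suitable finite
set. An ultrafilter $\U$ on $\II$ is \emph{fine} if every such property holds
modulo $\U$. Put $A_F=\{x\in A\mid\supp(x)\subseteq F\}$ and
\[
A\approx_\U B\iff\{F\in\II\mid |A_F|=|B_F|\}\in\U .
\]

\begin{theorem}[\zfc]\label{T}
There is a fine ultrafilter $\U$ on $\II$ such that $\approx_\U$ satisfies
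\textsf{AP}, \textsf{UP}, \textsf{PP}, \textsf{NP} and \textsf{SubP} on
$\WW_0$. The corresponding numerosities are the non-negative part of a subring
of the ultrapower $\Z^{\II}/\U$.
\end{theorem}

\noindent$\bullet$ A \emph{polynomial} of degree at most $d$ is a function on
$\II$ of the form
\[
f(F)=\sum_{s\subseteq F,\ |s|\le d}c(s),
\]
where the \emph{coefficients} $c(s)$ are integers of bounded absolute value.
These functions form a group $\Pol_d$, and $\Pol=\bigcup_d\Pol_d$ is a ring.

\noindent$\bullet$ Let $[\N]^k$ be the set of the $k$-element subsets of $\N$,
where $k\ge1$. A set $B\subseteq[\N]^k$ is also regarded as the polynomial
$B(F)=|B\cap[F]^k|$.

\begin{theorem}\label{P}
There is a fine ultrafilter $\U$ on $\II$ with the following property: if
$B\subseteq[\N]^k$, $g\in\Pol$, and $0\le 2g\le B$ modulo $\U$, then $g=X$
modulo $\U$ for some $X\subseteq B$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T} from Theorem \ref{P}]
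The first four principles hold for every fine $\U$, by finite counting.
Fineness also makes each proper subset strictly smaller than the whole, so the
alternatives of \textsf{SubP} exclude one another.

By taking complements in $B$, the property of Theorem \ref{P} extends to all
$g$ with $0\le g\le B$. Any $B\in\WW_0$ is a disjoint union of sets
$B_1,\dots,B_m$, on each of which $\supp$ is one-to-one and has constant size.
Identify each $B_l$ with its set of supports. If $0\le g(F)\le|B_F|$ modulo
$\U$, then $0\le g-B_1-\dots-B_{l-1}\le B_l$ modulo $\U$ for some $l$. Hence
$g$ is the numerosity of a subset of $B$. Taking $g(F)=|A_F|$ we get
\textsf{SubP}. Taking $B=\N^k$ with $k$ large, we see that the numerosities
are all the non-negative elements of the image of $\Pol$ in $\Z^\II/\U$.
\end{proof}

\section{Letters and free subsets}\label{let}

In this section we construct $\ck$ ultrafilters, called letters, each with an
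ordinal rank and with many ``twins''. We then find inside every infinite set
subsets that distinguish between twins in a prescribed way.

\emph{Throughout the paper $\kappa$ denotes an uncountable successor cardinal
$\le\ck$.} The references to $\kappa$ ensure that our recursions stay bounded
below $\ck$ even when $\ck$ is singular. Elementary submodels are taken in a
sufficiently large $H(\chi)$.

\smallskip
\noindent$\bullet$ For $a,s\in\II$, write $a<s$ if each element of $a$ is less
than each element of $s$. A \emph{line} of \emph{width} $d\ge1$ is an infinite
subset of $[\N]^d$ linearly ordered by $<$.

\noindent$\bullet$ For $s\in[\N]^d$ and $\emptyset\ne I\subseteq\{0,\dots,d-1\}$,
let $\pi_Is$ consist of the elements of $s$ whose positions in the increasing
enumeration belong to $I$.

\noindent$\bullet$ A \emph{coordinate} is a pair
$\xi=(\lambda,\eta)\in\ck\times\ck$, and $\lambda$ is its \emph{level}. The
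variable $t$ ranges over finite sets of coordinates.

\noindent$\bullet$ A \emph{site} is a pair $w=(\alpha,n)\in\ck\times\omega$,
and $\alpha$ is its \emph{stage}.

\begin{lemma}\label{cube}
There are sets $A_\xi\subseteq\omega$ and ultrafilters $u_t$ on $\omega$ such
that $A_\xi\in u_t$ if and only if $\xi\in t$, and such that for each
$D\subseteq\omega$ there is a countable $S$ with
$D\in u_t\Leftrightarrow D\in u_{t\cap S}$ for all $t$.
\end{lemma}

\begin{proof}
Take an independent family $(A_\xi)$. By Sikorski's extension theorem, the map
$A_\xi\mapsto\{x\mid x(\xi)=1\}$ extends to a homomorphism $\theta$ from the
power set of $\omega$ into the regular open algebra of the group
$2^{\ck\times\ck}$. Let $u$ be an ultrafilter of this algebra that converges
to $0$. Put $D\in u_t$ if the translate of $\theta(D)$ by the characteristic
function of $t$ belongs to $u$. The last assertion holds because a regular
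open set depends on countably many coordinates.
\end{proof}

\begin{lemma}\label{probe}
There is a family of functions, called \emph{probes}, from countably infinite
sets of sites to finite sets of coordinates, such that distinct probes have
almost disjoint domains, and
\begin{enumerate}
\item[(i)] for each $\alpha<\ck$ some probe has only sites of stage $\alpha$;
\item[(ii)] every function from an uncountable set of sites of stage
$\le\lambda$ to finite sets of coordinates extends a probe whose stages have
supremum $<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the sites with distinct real numbers, so that those of each stage are
dense. There are $\ck$ countable functions $z$ from sites to finite sets of
coordinates whose domain has uncountable closure. Each such closure has size
$\ck$, so we can pick pairwise distinct accumulation points $x_z$ of the
domains. Restrict each $z$ to a sequence converging to $x_z$, and take these
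restrictions as probes. Then (i) is clear. For (ii), keep only the sites of
the first $\omega_1$ stages that occur in the domain, and pass to a countable
dense subset.
\end{proof}

Fix a nonprincipal ultrafilter $\mathcal Q_r$ on the domain of each probe $r$.

\begin{lemma}\label{sep}
There are lines $\ell_\alpha$ $(\alpha<\ck)$, partitions of each $\ell_\alpha$
into infinite sets $\ell_{w,m}$ $(w$ of stage $\alpha$, $m<\omega)$,
nonprincipal ultrafilters $y_{w,m}$ concentrated on $\ell_{w,m}$, and a
continuous increasing chain of elementary submodels $M_\alpha$
$(\alpha\le\ck)$ such that:
\begin{enumerate}
\item[(i)] $\alpha\subseteq M_\alpha$ and $|M_\alpha|\le|\alpha|+\aleph_0$;
the families fixed above belong to $M_0$; all subsets of $\II$ and all
polynomials belong to $M_\ck$.
\item[(ii)] $M_{\alpha+1}$ contains $M_\alpha$, the family of the $\ell_{w,m}$
of stage $\le\alpha$, and the relation ``$D\in y_{w,m}$'' restricted to
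$D\in M_\alpha$ and to stages $\le\alpha$.
\item[(iii)] For each countable set $T\in M_\alpha$ of sites of stage
$\le\alpha$ there is $Y^\alpha_T\subseteq\N$ such that, for all $w$ of stage
$\le\alpha$ and all $m$, $y_{w,m}$-almost every $s$ is included in
$Y^\alpha_T$ if $w\in T$, and is disjoint from it if $w\notin T$. The map
$T\mapsto Y_T^\alpha$ belongs to $M_{\alpha+1}$.
\item[(iv)] Every line in $M_\kappa$ is $\ell_\alpha$ for some
$\alpha<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix sets $R^\zeta_\eta\subseteq\omega$ $(\zeta,\eta<\ck)$ such that those in
the same \emph{row} $\zeta$ are almost disjoint, while every \emph{cell}, that
is, every finite intersection of sets from distinct rows, is infinite. (For
instance, among the pairs $(n,\theta)$ with $\theta:2^n\to2^n$, take for
$\zeta,\eta\in2^\omega$ those with
$\theta(\zeta{\restriction}n)=\eta{\restriction}n$.)

At stage $\alpha$ we choose $\ell_\alpha\in M_\alpha$, by a bookkeeping that
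secures (iv), and we split it into the sets $\ell_{w,m}$, which we call
\emph{tracks}. We copy the matrix onto each track by its increasing
enumeration. From then on each track carries a growing filter, initially the
cofinite one, and a growing set of \emph{discarded} rows. We maintain that
each member of the filter meets each cell formed from the remaining rows. This
is preserved at limits.

Say that $D$ \emph{can be added} on a track if it can be adjoined to the
filter at the cost of discarding finitely many more rows. Either $D$ or its
complement can be added. Indeed, if $D$ misses the intersection of a cell with
a member of the filter, then the complement can be added by discarding the
rows of that cell.

Let $V=\{v_0,v_1,\dots\}$ be a countable set of tracks already constructed. We
show how to \emph{separate} $V$, that is, how to find $Y\subseteq\N$ and
enlarge the filters so that they contain $\{s\mid s\subseteq Y\}$ on the
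tracks of $V$, and $\{s\mid s\cap Y=\emptyset\}$ on the other existing tracks.

Assume first that there are pairwise disjoint sets $Y_n$ such that the filter
of $v_n$ contains $\{s\mid s\subseteq Y_n\}$. Pick a row $\zeta$ not discarded
on any $v_n$. Let $Y^\eta$ be the union, over all $n$, of those
$s\subseteq Y_n$ that lie in the copy of
$R^\zeta_\eta\setminus\{0,\dots,n\}$ on $v_n$. The sets $Y^\eta$ are almost
disjoint. On each track outside $V$, consider the finitely many positions $e$
in turn. If $\{s\mid\pi_{\{e\}}s\subseteq Y^\eta\}$ can be added for some
$\eta$, add it for one such $\eta$ and call that $\eta$ bad. Fewer than $\ck$
indices are bad, so we can pick $\eta$ that is not bad. For this $\eta$ none
of these sets can be added on a track outside $V$, even after finitely many
further additions. Hence their complements can be added one after the other.
Finally add $R^\zeta_\eta$ on the tracks of $V$, and put $Y=Y^\eta$.

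The assumption is trivially true when $V$ is a singleton. In general we obtain
the sets $Y_n$ by first separating each $\{v_n\}$ and then making the
resulting sets disjoint.

At stage $\alpha$ we separate the tracks of each $T$ as in (iii), and we
decide every $D\in M_\alpha$ on every existing track. At most
$|\alpha|+\aleph_0$ rows have been discarded so far. We let $M_{\alpha+1}$
contain everything constructed up to now, together with the $\alpha$-th subset
of $\II$ and the $\alpha$-th polynomial. In the end the filters are the
required ultrafilters.
\end{proof}

Let $x_{w,t}$ be the limit of the ultrafilters $y_{w,m}$, $m<\omega$, along
$u_t$. The set $A_{w,\xi}=\bigcup_{m\in A_\xi}\ell_{w,m}$ belongs to $x_{w,t}$
if and only if $\xi\in t$.

\begin{definition}
A \emph{letter} is a triple $p=(r,t,I)$, where $r$ is a probe whose sites all
carry lines of the same width $d$, the set $t$ is disjoint from every $r(w)$,
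and $\emptyset\ne I\subseteq\{0,\dots,d-1\}$. We also regard $p$ as an
ultrafilter concentrated on $[\N]^{|I|}$:
\[
D\in p\iff\{w\mid \pi_I^{-1}[D]\in x_{w,\,r(w)\cup t}\}\in\mathcal Q_r .
\]
\begin{itemize}
\item The \emph{rank} $\rho(p)<\ck$ is the supremum of the stages of the sites
of $r$ and of the levels of the elements of $t$.
\item The countable set $\co(p)$ is the union of $t$ and of all sets $r(w)$.
\item The \emph{faces} of $p$ are the letters $\pi_Jp=(r,t,\pi_JI)$.
\item The \emph{twins} of $p$ are the letters $p[t']=(r,t\cup t',I)$, for $t'$
disjoint from $\co(p)$. We write $p[\xi]$ for $p[\{\xi\}]$.
\end{itemize}
\end{definition}

There are $\ck$ letters, and each of them contains $\{s\mid F<s\}$ for all
$F\in\II$. By Lemma \ref{cube}, for each $p$ and $D$ there is a countable set
$S(p,D)\supseteq\co(p)$ such that
\begin{equation}\label{twin}
D\in p\iff D\in p[t]\qquad\text{whenever }t\cap S(p,D)=\emptyset .
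\end{equation}

The \emph{sections} of $B\subseteq[\N]^k$ are the sets
$B_a=\{s\mid a<s,\ a\cup s\in B\}$, for $|a|<k$. If $B$ is infinite, then some
section includes a line, by induction on $k$. By Lemmas \ref{probe}(i) and
\ref{sep}(iv), each line in $M_\kappa$ belongs to a letter of rank $<\kappa$.
So we can define the \emph{rank} $\rho(B)$ as the least rank of a letter that
contains a section of $B$. Fix such a letter $p_B$, and $a_B$ with
$B_{a_B}\in p_B$. If $B\in M_\kappa$, then $\rho(B)<\kappa$. By Lemma
\ref{sep}(ii) we may and do take $p_B\in M_\kappa$ for the least such
$\kappa$.

\begin{definition}
Let $B\subseteq[\N]^k$ be infinite and let $\rho(B)\le\lambda<\ck$. A
\emph{free subset of $B$ of rank $\lambda$} is a set $X\subseteq B$, together
with a countable set $C$ of coordinates of level $\le\lambda$, disjoint from
$\co(p_B)$, and an element $\xi\in C$, such that:
\begin{enumerate}
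\item[(F1)] No section of $X$ belongs to a letter of rank $<\lambda$, or to a
letter $p$ of rank $\lambda$ with $\co(p)\cap C=\emptyset$.
\item[(F2)] $X_a\in\pi_J(p_B[\xi])$ if and only if $a=a_B$ and $J$ is the set
of all positions.
\item[(F3)] Suppose $\lambda=\rho(B)$. If $\rho(p)\le\lambda$,
$\co(p)\cap C=\emptyset$, and $E$ is a finite set of pairs $(a,J)$, then there
is $t\subseteq C$ such that, for all $a$ and $J$,
\[
X_a\in\pi_J(p[t])\iff (a,J)\in E\text{ and }B_a\in\pi_J(p[t]).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{free}
Let $B\in M_\kappa$ be infinite, let $\rho(B)\le\lambda<\kappa$, and let $S$
be a set of fewer than $\kappa$ coordinates. Then $M_\kappa$ contains a free
subset $(X,C,\xi)$ of $B$ of rank $\lambda$ with $C\cap S=\emptyset$.
\end{proposition}

\begin{proof}
Let $p_B=(r_0,t_0,I_0)$. Choose $C=\{\lambda\}\times[\eta,\eta+\omega)$ with
$\eta<\kappa$, disjoint from $S$ and from $S(p_B,B_{a_B})$.

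Suppose first that $\lambda=\rho(B)$. Let $T$ be the set of the sites $w$ of
stage $\le\lambda$ such that $\pi_I^{-1}[B_a]\in x_{w,t}$ for some $a,I,t$.
Then \emph{$T$ is countable}. Otherwise uncountably many of its sites would
have the same width and the same $a$ and $I$, and Lemma \ref{probe}(ii) would
give a letter $(r,\emptyset,I)$ of rank $<\lambda$ containing $B_a$.

By Lemma \ref{sep}(ii) and (iii), $M_\kappa$ contains $T$ and a family of
pairwise disjoint sets $Y_w$ $(w\in T)$ such that $s\subseteq Y_w$ for
$x_{w,t}$-almost all $s$, whatever $t$ is. Choose distinct coordinates
$\xi(a,I)\in C$ for all pairs $(a,I)$, and put
\[
X=B\cap\{a\cup\pi_Is\mid w\in T,\ s\in A_{w,\xi(a,I)},\ s\subseteq Y_w,\ a<s\}.
\]
The set $a\cup\pi_Is$ determines $w$ and $s$ through its largest element, and
hence it determines $a$ and $I$. So, for $w\in T$,
\[
\pi_I^{-1}[X_a]\in x_{w,t}\iff
\pi_I^{-1}[B_a]\in x_{w,t}\text{ and }\xi(a,I)\in t .
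\]
For the other sites of stage $\le\lambda$ both sides are false. Taking limits
along probes we get (F1)--(F3), with $\xi=\xi(a_B,I_0)$. In (F3), if $I$ is
the third component of $p$, take $t=\{\xi(a,\pi_JI)\mid(a,J)\in E\}$.

Suppose now that $\lambda>\rho(B)$. Let $T$ be the domain of $r_0$, and choose
the sets $Y_w$ as before, inside some $Y^\alpha_T$ with
$\lambda\le\alpha<\kappa$. Pick $\xi\in C$ and put
\[
X=B\cap\{a_B\cup\pi_{I_0}s\mid w\in T,\ s\in A_{w,\xi},\ s\subseteq Y_w,\ a_B<s\}.
\]
For $a\ne a_B$, either $X_a$ has at most one element, or all its elements meet
$a_B$. So it belongs to no letter. Suppose that $X_{a_B}$ belongs to a letter
$(r,t,I)$ of rank $\le\lambda$. By the choice of $Y^\alpha_T$, infinitely many
sites of $r$ are in $T$, whence $r=r_0$. It follows that $I=I_0$ and
$\xi\in t$, which gives (F1). Conversely $X_{a_B}\in p_B[\xi]$ by
\eqref{twin}, and (F2) follows.
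\end{proof}

\section{Counting through iterated limits}\label{lim}

We shall build finite sets by appending elements chosen along letters, first
along letters of large rank and then along letters of smaller rank.

For a letter $p$ and $f\in\Pol$, let $(\Phi_pf)(F)$ be the value of
$f(F\cup s)$ for $p$-almost all $s$. If $f$ has coefficients $c$, then the
coefficient of $\Phi_pf-f$ at $a$ is
$\sum_{J\ne\emptyset}\lim_{s\to p}c(a\cup\pi_Js)$. Hence $\Phi_p-1$ lowers
degrees and preserves non-negativity of coefficients, and $\Phi_p$ is a ring
automorphism of $\Pol$. For $X\subseteq[\N]^k$ we have
\begin{equation}\label{gain}
(\Phi_pX-X)(F)=|\{(a,J)\mid a\subseteq F,\ X_a\in\pi_Jp\}| .
\end{equation}

\noindent$\bullet$ $F\cat p_1\cdots p_m$ is the ultrafilter of those
$H\subseteq\II$ such that, for $p_1$-almost all $s_1$, \dots, for $p_m$-almost
all $s_m$, we have $F\cup s_1\cup\dots\cup s_m\in H$. Along it, $f$ takes the
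value $(\Phi_{p_1}\cdots\Phi_{p_m}f)(F)$. We write $p^m$ for $m$ repetitions
of $p$.

\noindent$\bullet$ A \emph{modulus} is a power of $2$, possibly $1$.

\noindent$\bullet$ For a modulus $n$, the \emph{$(\lambda,n)$-courses} are the
ultrafilters on $\II$ generated by two rules. The principal ultrafilter at $F$
is a course from $F$. If $\rho(p)\le\lambda$ and $\C_G$ is a course from $G$
for each $G$, then the limit of the $\C_G$ along $F\cat p^n$ is a course from
$F$. A course \emph{opens with} $p^m$ if it is a limit of courses $\C_G$ along
$F\cat p^m$.

\smallskip
By induction, courses can be concatenated, and a $(\lambda,n)$-course is a
$(\lambda',n')$-course whenever $\lambda\le\lambda'$ and $n'\le n$. Expanding
$\Phi_p^n=\sum_u\binom nu(\Phi_p-1)^u$, we see that a $(\lambda,2^dn)$-course
preserves the value of each $f\in\Pol_d$ modulo $n$.

\smallskip
\noindent$\bullet$ The \emph{slots} are the ordinals $i=\ck\cdot\lambda+\eta$
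with $\lambda,\eta<\ck$, and $\lambda(i)=\lambda$ is the \emph{block} of $i$.
We assign to each slot a letter $o_i$ of rank $\le\lambda(i)$, so that every
letter of rank $\le\lambda$ is assigned to $\ck$ successor slots of block
$\lambda$.

\noindent$\bullet$ A \emph{history} is a nonempty finite sequence of triples
$(i,F_i,n_i)$ in which the slots $i$ strictly decrease, while the sets
$F_i\in\II$ and the moduli $n_i$ do not decrease. It is \emph{complete} if its
last slot is $0$. The set of the complete histories that visit the slot $i$ is
denoted by $V_i$.

\smallskip
Polynomials are evaluated on a complete history at its final set $F_0$, and we
describe sets of complete histories by formulas in brackets. Thus
$[g>|F_j|]$ is the set of the histories in $V_j$ with $g(F_0)>|F_j|$.

\begin{definition}\label{pos}
Let $Z$ be a set of slots of cofinality $\omega$, let $\Psi$ be a set of
complete histories, and let $h$ be a history with last term $(i,F,n)$. We
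define by recursion on $i$ when $\Psi$ is \emph{$Z$-positive at $h$}.

For $i=0$ this means $h\in\Psi$. For $i>0$, call \emph{bounds} all $i'<i$ if
$i\notin Z$, and only $i'=0$ if $i\in Z$. We require that for every bound $i'$
and every $L\ge1$ some $(\lambda(i),n)$-course from $F$ opens with $o_i^{Ln}$
and contains the \emph{target}
\begin{multline*}
H(\Psi,h,i')=\{G\supseteq F\mid\Psi\text{ is $Z$-positive at }h\cat(j,G,n')\\
\text{for some }j\in[i',i)\text{ and some modulus }n'\ge n\}.
\end{multline*}
The set $\Psi$ is \emph{$Z$-positive} if, for every slot $i'$ and every
$a\in\II$, it is $Z$-positive at some one-term history $(i,F,n)$ with
$i\ge i'$ and $F\supseteq a$.
\end{definition}

We omit $Z$ when it is fixed. A property holds \emph{almost surely} (after
$h$) if the set of the complete histories (extending $h$) that violate it is
not positive (at $h$). Clearly the first set of a history almost surely
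includes any given $a\in\II$.

\begin{lemma}\label{as}
Positivity is preserved by enlarging $\Psi$ or $Z$. The empty set is not
positive, and if a finite union is positive, then so is one of its terms. The
same is true at each $h$. Moreover, the following hold almost surely for the
histories that visit $i$, and after every history whose last slot is $i$.
\begin{enumerate}
\item[(P1)] If $f\in\Pol_d$ and $n_i\ge2^dn$, where $n$ is a modulus, then
$f(F_j)\equiv f(F_i)\pmod n$ for all visited $j\le i$.
\item[(P2)] If no section of $X$ belongs to a letter of rank $\le\lambda(i)$,
then $X(F_0)=X(F_i)$.
\item[(P3)] If $j<i$ is given and $Z\cap(j,i]=\emptyset$, then $j$ is visited.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow by induction on the last slot. For unions, notice
that courses are ultrafilters, and that the requirements get stronger as $i'$
and $L$ increase.

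Now attach to each incomplete history a bound, and a set that belongs to all
$(\lambda(i),n)$-courses from $F$, where $(i,F,n)$ is its last term. If $\Psi$
is positive at $h$, then we can extend $h$ step by step to an element of
$\Psi$, always respecting the attached bound and landing in the attached set.
This gives (P1) by the remark on courses, (P2) by \eqref{gain}, and (P3) by
using the bound $j$ at all slots of $(j,i]$.
\end{proof}

A \emph{condition} is a set of complete histories defined by requiring that
finitely many slots, its \emph{marks}, be visited, and by restricting in any
way the tuple of the sets $F_j$ at the marks.

\begin{lemma}\label{cond}
Let $\varphi$ be a condition, and let $h$ have last term $(i,F,n)$.
\begin{enumerate}
\item[(i)] Positivity of $\varphi$ at $h$ depends only on $(i,F,n)$ and on the
pairs $(j,F_j)$ for the marks $j$ visited by $h$. It persists when $n$ is
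decreased. In particular we may take $n'=n$ in the targets.
\item[(ii)] If $\varphi$ is positive at $h$, and $j$ is the largest mark below
$i$, then for each $L$ some $(\lambda(i),n)$-course from $F$ opens with
$o_i^{Ln}$ and contains
$\{G\supseteq F\mid\varphi\text{ is positive at }h\cat(j,G,n)\}$.
\item[(iii)] If $\cf(i)>\omega$, then there is $i^*<i$, independent of $h$,
such that $H(\varphi,h,i')=H(\varphi,h,i^*)$ for all $i'\in[i^*,i)$. One $i^*$
serves for countably many conditions.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (i) and (ii) follow by induction on $i$, the latter by concatenating
courses. For (iii), the targets are subsets of the countable set $\II$ that
decrease as $i'$ increases, and by (i) only countably many $h$ have to be
considered.
\end{proof}

\section{Congruences}\label{con}

In this section we arrange that every polynomial is either constant or larger
in absolute value than some $|F_j|$. We do so by making it $2$-adically far
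from all small integers. This has to be compatible with the equations $X=g$ to
be solved later, so we begin by listing all candidates for these equations.

For $\beta<\ck$ we choose an infinite set $B_\beta$, a polynomial $g_\beta$,
and a free subset $(X_\beta,C_\beta,\xi_\beta)$ of $B_\beta$, of some rank
$\lambda_\beta$. We put
\[
e_\beta=X_\beta-g_\beta,\qquad
\tau_\beta=\Phi_p^{-1}\Phi_{p[\xi_\beta]},\quad\text{where }p=p_{B_\beta}.
\]

\begin{lemma}\label{list}
The choices can be made so that:
\begin{enumerate}
\item[(i)] For $\beta<\kappa$ the objects chosen are in $M_\kappa$, and
$\lambda_\beta<\kappa$. Each triple $(B,g,\lambda)$ with $B,g\in M_\kappa$ and
$\rho(B)\le\lambda<\kappa$ is $(B_\beta,g_\beta,\lambda_\beta)$ for $\kappa$
many $\beta<\kappa$.
\item[(ii)] The sets $C_\beta$ are pairwise disjoint.
\item[(iii)] $\tau_\beta e_\gamma=e_\gamma$ for $\gamma<\beta$, and
$\tau_\beta e_\beta=e_\beta+1$ eventually.
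\end{enumerate}
\end{lemma}

\begin{proof}
List the triples by a bookkeeping. At step $\beta$ apply Proposition
\ref{free} with $\kappa=(|\beta|+\aleph_0)^+$. Let $S$ include the earlier
sets $C_\gamma$ and all sets $S(p,\{s\mid f(F\cup s)=v\})$, where $F\in\II$,
$v\in\Z$, and $f$ is $g_\beta$ or an earlier $e_\gamma$. Then $\tau_\beta$
fixes these $f$, by \eqref{twin}. By (F1), (F2) and \eqref{gain}, we have
$\Phi_pX_\beta=X_\beta$, and eventually
$\Phi_{p[\xi_\beta]}X_\beta=X_\beta+1$.
\end{proof}

Let $\Q\Pol$ be the ring of the rational multiples of polynomials. For
$f\in\Q\Pol$ and a finite set $Q=\{\beta_1<\dots<\beta_l\}\subseteq\ck$ put
\[
\sigma_\beta f=\sum_{u\ge0}\binom{-e_\beta}{u}(\tau_\beta-1)^uf,\qquad
f^Q=\sigma_{\beta_1}\cdots\sigma_{\beta_l}f .
\]
The sum is finite, because $\tau_\beta-1$ lowers degrees. Informally, $f^Q$ is
the value of $f$ after the equations of $Q$ have been solved by means of the
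operators $\tau_\beta$.

Say that a letter $q$ \emph{moves} $f\in\Q\Pol$ if eventually each $F$
satisfies $(\Phi_{q'}f)(F)\ne f(F)$ for some face $q'$ of $q$. Call
$\alpha<\ck$ \emph{closed for} $f\in\Pol$ if $\lambda_\beta<\alpha$ for all
$\beta<\alpha$, and each $f^Q$ with $Q\subseteq\alpha$ is either eventually
constant or moved by a letter of rank $<\alpha$.

\begin{lemma}\label{closed}
If $f\in M_\kappa$, then the ordinals closed for $f$ are unbounded in $\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{sep}(ii), $M_\kappa$ is closed under $\Phi_p$ for each letter
$p\in M_\kappa$ of rank $<\kappa$. Hence $f^Q\in M_\kappa$ for all finite
$Q\subseteq\kappa$. As $\kappa$ is regular, it suffices to show that any
$g\in\Q\Pol\cap M_\kappa$ that is not eventually constant is moved by a letter
of rank $<\kappa$.

For $F\supseteq a$ we can write
$g(F)=\sum_{s\subseteq F\setminus a,\,|s|\le d}c(s)$. Choose $a$ so that $d$
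is least, whence $d\ge1$. The minima of the sets $s\in[\N\setminus a]^d$ with
$c(s)\ne0$ are unbounded, since otherwise a larger $a$ would lower $d$. So
$M_\kappa$ contains a line of such sets, and this line belongs to a letter $q$
of rank $<\kappa$. For $F\supseteq a$ and $s>F$ in the line,
\[
\sum_{b\subseteq s}(-1)^{d-|b|}g(F\cup b)=c(s)\ne0 .
\]
Thus $g(F\cup\pi_Js)\ne g(F)$ for some $J$, and one $J$ works for $q$-almost
all $s$.
\end{proof}

Assign to each slot $j$ a polynomial $f_j$, so that every polynomial occurs in
every block. Call $j$ a \emph{checkpoint} if $\lambda(j)$ is closed for $f_j$.
If $f_j^Q$ is eventually constant for some $Q\subseteq\lambda(j)$, fix such a
set $Q_j$ and let $c_j$ be the constant. Otherwise put $Q_j=\emptyset$ and
$c_j=0$.

\begin{lemma}\label{reset}
Let $j$ be a checkpoint, and let $Q$ be finite with
$Q_j\subseteq Q\subseteq\lambda(j)$. There are $a\in\II$ and a map
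$n\mapsto n^+$ on moduli, with $1^+=1$, that have the following property.
Suppose that $F\supseteq a$, that $e_\beta(F)\equiv0\pmod{n^+}$ for
$\beta\in Q$, and that $b\in\N$. Then there is a modulus $P$ such that, for
every modulus $P'\ge P$, along some $(\lambda(j),n)$-course from $F$ we have
\begin{align*}
e_\beta&\equiv0\pmod{P'}&&\text{for all }\beta\in Q,\\
f_j&\not\equiv v\pmod P&&\text{for all integers }v\ne c_j\text{ with }|v|\le b.
\end{align*}
\end{lemma}

\begin{proof}
Write $f=f_j$ and $Q=\{\beta_1<\dots<\beta_l\}$. Either $f^{Q_j}$ is
eventually constant, or $f^Q$ is moved by a letter $q$ of rank $<\lambda(j)$.
Choose $a$ so that the relevant eventual statement, and those of Lemma
\ref{list}(iii) for $\beta\in Q$, hold for all supersets of $a$.

Let $d$ bound the degrees of $f$ and of the $e_\beta$, $\beta\in Q$. Let
$\mathcal G$ be the group of automorphisms of $\Pol_d$ generated by the
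finitely many $\Phi_p$, where $p$ occurs in some $\tau_\beta$, $\beta\in Q$,
or is a face of $q$. It is nilpotent, because each $\Phi_p-1$ lowers degrees.
Let $\mathcal G_n$ be the subgroup generated by the $\Phi_p^n$. There is a
modulus $\bar n$ such that $\gamma^{\bar n}\in\mathcal G_n$ for all
$\gamma\in\mathcal G$. This standard fact follows by induction on the
nilpotency class $c$: commutators of weight $c$ are central and multilinear,
so the $n^c$-th powers of their products lie in $\mathcal G_n$. Put
$n^+=2^{dl}\bar n$ for $n>1$, and $\bar1=1^+=1$.

Let $\Z_2$ be the ring of the $2$-adic integers. If $\gamma$ is a product of
operators $\Phi_p^{\pm1}$ and $z\in\Z_2$, then
$\gamma^z=\sum_u\binom zu(\gamma-1)^u$ acts on $\Pol\otimes\Z_2$, and its
value at each polynomial depends continuously on $z$. We define maps
$\chi_0,\dots,\chi_l:\Pol\to\Z_2$ and extend them linearly to $\Q\Pol$.

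In the constant case let $\chi_0(g)=g(F)$. In the other case, take a face $q'$
of $q$ with $(\Phi_{q'}f^Q)(F)\ne f^Q(F)$. Then $(\Phi_{q'}^yf^Q)(F)$ is a
nonconstant polynomial in $y$, so it lies outside $\Z$ for some
$y\in n^+\Z_2$. Let $\chi_0(g)=(\Phi^y_{q'}g)(F)$ for such a $y$. In both
cases put
\[
z_u=-\chi_{u-1}(e_{\beta_u}),\qquad
\chi_u=\chi_{u-1}\circ\tau_{\beta_u}^{z_u}\qquad(1\le u\le l).
\]
Each $\chi_u$ is a pointwise limit of maps $g\mapsto(\gamma g)(F)$. So it is a
ring homomorphism, and it annihilates the polynomials that vanish on all
supersets of $a$. By Lemma \ref{list}(iii), $\chi_l(e_\beta)=0$ for all
$\beta\in Q$. Moreover $\chi_u(g)=\chi_{u-1}(\sigma_{\beta_u}g)$ for all $g$.

In the constant case it follows that $\chi_l(f)=\chi_l(f^{Q_j})=c_j$. In the
other case $\chi_l(f)=\chi_0(f^Q)\notin\Z$. So there is $P$ such that
$\chi_l(f)\not\equiv v\pmod P$ for the finitely many $v$ in question.

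An exponent divisible by $2^dm$ changes no value on $\Pol_d$ modulo $m$.
Hence, inductively, $y$ and all $z_u$ are divisible by $\bar n$. Approximating
them by integer multiples of $\bar n$, we get $\gamma\in\mathcal G_n$ with
$(\gamma g)(F)\equiv\chi_l(g)\pmod{P'}$ for all $g\in\Pol_d$. Write $\gamma$
as a product of operators $\Phi_p^{\pm n}$, and replace each exponent $-n$ by
a positive multiple of $n$ that is $2$-adically close enough to it. The
resulting sequence of letters gives the course.
\end{proof}

For $j$ and $Q$ as in the lemma, and for a modulus $K$, let $R(j,Q,K)$ be the
set of the histories in $V_{j+1}\cap V_j$ such that
\begin{enumerate}
\item[(R1)] $n_j\ge Kn_{j+1}$;
\item[(R2)] $e_\beta(F_j)\equiv0\pmod{n_{j+1}}$ for all $\beta\in Q$;
\item[(R3)] $f_j(F_j)\not\equiv v\pmod{n_j/K}$ for all integers $v\ne c_j$
with $|v|\le K|F_{j+1}|^K$.
\end{enumerate}

\begin{proposition}\label{start}
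Every finite intersection of sets $R(j,Q,K)$ and $V_i$ is $\emptyset$-positive.
\end{proposition}

\begin{proof}
By (P3) we may ignore the sets $V_i$. Enlarging $Q$ or $K$ shrinks $R(j,Q,K)$.
So we may assume that the checkpoints involved are distinct, that $K$ is the
same for all, and that the set $Q$ used at each checkpoint includes those used
at the smaller ones.

Consider the histories that start above all these checkpoints, with a set
including all the sets $a$ of Lemma \ref{reset}. Call such a history, with
last term $(i,F,n)$, \emph{good} if it satisfies the requirements of the
checkpoints $\ge i$, and $F$ satisfies the congruences modulo $n^+$ of Lemma
\ref{reset} for the largest checkpoint $j<i$, if there is one. Those with one
term and modulus $1$ are good. We show by induction on $i$ that the
intersection is positive at each good history. This is clear for $i=0$.

Given a bound and $L$, first follow $o_i^{L'n}$, where $L'\ge L$ is a power of
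$2$ large enough to preserve the congruences. If $j$ does not exist, or
$i>j+1$, pass with the same modulus to a slot that respects the bound (and is
$\ge j+1$). If $i=j+1$, continue with the course of Lemma \ref{reset} for
$b=K|F|^K$, and pass to the slot $j$ with $n_j=K\max(n,P)$. Here we take
$P'\ge n_j$ so large that the congruences for the next checkpoint hold as
well. In both cases almost every extension is good.
\end{proof}

\section{Subsets of prescribed numerosity}\label{main}

\begin{definition}
A \emph{$(Z,\alpha)$-guide}, where $\alpha<\ck$, is an ultrafilter on the set
of the complete histories that consists of $Z$-positive sets, and contains all
sets $V_i$ and all sets $R(j,Q,K)$ with $\lambda(j)\ge\alpha$.
\end{definition}

By Lemma \ref{as}, a family $\Gamma$ of conditions is included in a
$(Z,\alpha)$-guide if and only if all finite intersections of members of
$\Gamma$ and of these sets $V_i$ and $R(j,Q,K)$ are $Z$-positive. A guide
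remains a guide when $Z$ and $\alpha$ are increased. Whatever holds almost
surely holds modulo each guide.

\begin{lemma}\label{gap}
Let $\V$ be a guide, let $k\ge1$, and let $g\in\Pol$ be non-negative modulo
$\V$. Then either $g$ is constant modulo $\V$, or $[g>2|F_j|^k]\in\V$ for some
slot $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{closed} there are checkpoints $j$ with $f_j=g$ in arbitrarily
large blocks. Take one with $R(j,Q_j,K)\in\V$ for all $K$. For large $K$, (R3)
and (P1) give $g=c_j$ or $g>K|F_{j+1}|^K$ modulo $\V$.
\end{proof}

The next proposition is the main step of the recursion.

\begin{proposition}\label{step}
Let $\V$ be a $(Z,\alpha)$-guide that includes a family $\Gamma$ of
conditions, where $\alpha,|Z|,|\Gamma|<\kappa$. Let $B\subseteq[\N]^k$ and
$g\in\Pol$ belong to $M_\kappa$, with $[2g\le B]\in\V$. Suppose that the least
slot $j$ with $[g>2|F_j|^k]\in\V$ is $\ck\cdot\lambda+\eta$, where
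$\lambda,\eta<\kappa$.

Then there is $X\subseteq B$ such that $\Gamma\cup\{[X=g]\}$ is included in a
$(Z',\alpha')$-guide, where $\alpha\le\alpha'<\kappa$ and $Z'$ is obtained by
adding at most one slot to $Z$.
\end{proposition}

\begin{proof}
The set $B$ is infinite, because $|F_j|$ is unbounded modulo $\V$. Moreover
$\lambda\ge\rho(B)$, since otherwise (P2) would give $B\le|F_j|^k<g$ modulo
$\V$. Put $i=\ck\cdot\lambda$. Let $Z'=Z\cup\{i\}$ if $\cf(i)=\omega$, and
$Z'=Z$ otherwise. From now on positivity refers to $Z'$.

\smallskip\noindent\emph{The choice of $X$.}
Take an elementary submodel $N$ of size $<\kappa$ that contains the families
constructed in the previous sections, the objects $Z',B,g$, all elements of
$Z'$ and of $\Gamma$, and all slots in $[i,j]$. By Lemma \ref{list} there is
$\beta<\kappa$ with $(B_\beta,g_\beta,\lambda_\beta)=(B,g,\lambda)$ and
$C_\beta\cap N=\emptyset$. Put $(X,C,\xi)=(X_\beta,C_\beta,\xi_\beta)$. We
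shall use three facts.

\begin{enumerate}
\item[(N1)] If a condition $\psi$, the last slot $l$ of a history $h$, and a
bound $l'$ are in $N$, then $H(\psi,h,l')\in N$, by Lemma \ref{cond}(i). This
holds uniformly for a countable family of conditions in $N$. So the courses
witnessing positivity can be taken in $N$. Moreover, given any bound $l'$,
there is a bound $l''\in N$ with $H(\psi,h,l'')\subseteq H(\psi,h,l')$ for all
$\psi$ in the family. This is clear if $\cf(l)\le\omega$, and follows from
Lemma \ref{cond}(iii) otherwise.
\item[(N2)] If $p,H\in N$ and $H\in F\cat p^m$, then we still land in $H$
almost always when each of the $m$ letters is replaced by a twin $p[t]$, where
$t\subseteq C$ may depend on the earlier choices. Indeed, for $D\in N$ the
countable set $S(p,D)$ can be taken inside $N$, so $p$ and $p[t]$ agree on
$N$. Now apply induction to the sets $\{G\mid H\in G\cat p^u\}\in N$.
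\item[(N3)] The value of $X$ does not change along a $(\lambda,n)$-course that
belongs to $N$. This follows by induction from (F1) and \eqref{gain}, because
such a course can be built from letters in $N$.
\end{enumerate}

\smallskip\noindent\emph{Reduction to the slot $j$.}
By Lemma \ref{closed}, choose a checkpoint $j^*$ with
$\max(\alpha,\beta)<\lambda(j^*)<\kappa$, and put $\alpha'=\lambda(j^*)+1$.
Then $\lambda=\lambda_\beta<\lambda(j^*)$, so $j<j^*$.

We have to prove that $\Theta\cap\varphi\cap[X=g]$ is positive. Here $\Theta$
is a finite intersection of sets $V_l$ with $l>j$ and of sets $R(l,Q,K)$ with
$\lambda(l)\ge\alpha'$, while $\varphi$ is a finite intersection of members of
$\Gamma$ and of sets $V_l$ with $l\le j$. If $l\le j$ and $\bar l$ is the
least slot of $N$ that is $\ge l$, then $Z'\cap(l,\bar l]=\emptyset$, because
$N$ is cofinal in each element of $Z'$. By (P3) we may replace $V_l$ by
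$V_{\bar l}$. Thus we may assume that $\varphi\in N$.

If $\lambda>\rho(B)$, we make two further choices. Pick a slot $i^*<i$ in $N$
above all marks of $\varphi$ below $i$. If $\cf(i)>\omega$, let it also
satisfy Lemma \ref{cond}(iii) for the conditions $\varphi\cap[g=v]$, $v\in\N$.
Then pick a successor slot $i_1\in N$ with $i^*<i_1<i$ and $o_{i_1}=p_B$. By
minimality of $j$, the condition $\varphi_1=V_i\cap[g\le2|F_{i_1}|^k]$ belongs
to $\V$. If $\lambda=\rho(B)$, put $\varphi_1=V_0$.

Write $\nu$ for the modulus $n_{j^*+1}$ of a history that visits $j^*+1$. Let
$\Psi$ be the set of the histories in
$\Theta\cap\varphi\cap\varphi_1\cap V_{j^*+1}\cap V_j$ such that
\[
a_B\subseteq F_j,\qquad n_j\ge16k\nu,\qquad g\equiv X(F_j)\pmod\nu,\qquad
2|F_j|^k<g\le B/2 .
\]
Then $\Psi\in\V$. Indeed, the second and third clauses follow from (P1) and
$R(j^*,Q_{j^*}\cup\{\beta\},K)\in\V$, for large $K$.

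Let $h^-$ be obtained from a history $h$ by replacing all moduli at slots
$\le j^*$ by $\nu$. It is enough to prove:
\begin{equation}\label{goal}
\text{if $h$ ends at $j$ and $\Psi$ is positive at $h$, then
$\varphi\cap[X=g]$ is positive at $h^-$.}
\end{equation}
In fact, for such $h$ all complete extensions of $h^-$ lie in $\Theta$. By
induction on the last slot, $\Theta\cap\varphi\cap[X=g]$ is then positive at
$h^-$ whenever $\Psi$ is positive at a history $h$ that ends at a slot
$\ge j$. Hence it is positive.

So fix $h$ as in \eqref{goal}. This fixes $\nu$, $F_j$, and $n=n_j\ge16k\nu$.

\smallskip\noindent\emph{First case: $\lambda=\rho(B)$.}
Here we put new elements of $B$ into $X$ as they appear, until the value $g$
is reached. For $x,b\in\N$ consider the condition
\[
\psi_{x,b}=\varphi\cap[g\equiv x\ (\mathrm{mod}\ \nu)]\cap
[0\le g-x\le\tfrac78(B-b)].
\]
Let $y^*\ge\frac78\Delta\ge0$ be a multiple of $\nu$. A history in
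$\psi_{x,b}$ with $B\ge b+\Delta$ belongs to $\psi_{x+y,b+\Delta}$ for
$y=\min(g-x,y^*)$. Hence, for any fixed history and bound, the targets
$H_{x,b}$ of the conditions $\psi_{x,b}$ satisfy
\begin{equation}\label{cover}
\{G\in H_{x,b}\mid B(G)\ge b+\Delta\}\subseteq
\bigcup\{H_{x+y,b+\Delta}\mid y=0,\nu,2\nu,\dots,y^*\}.
\end{equation}

\begin{claim}
Let $(H_{x,b})\in N$ be a family satisfying \eqref{cover}. If a
$(\lambda,n)$-course $\C\in N$ from $F$ contains $H_{X(F),B(F)}$, then some
$(\lambda,\nu)$-course $\C'$ from $F$ contains
$\{G\mid G\in H_{X(G),B(G)}\}$. If $\C$ opens with $p^{Ln}$, where $p\in N$
has rank $\le\lambda$, then $\C'$ can be taken to open with $p^{L\nu}$.
\end{claim}

We argue by induction on the construction of $\C$, the principal case being
trivial. Both assertions reduce to the following step. Let $\C$ be the limit
of a family $(\C_G)\in N$ along $F\cat p^m$, where $p\in N$ and $m=Ln$, and
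suppose that the first assertion holds for each $\C_G$.

Put $x=X(F)$, $b_u=(\Phi_p^uB)(F)$ and $\Delta=b_m-b_0$. Then
$b_u-b_0=\sum_{e=1}^k\delta_e\binom ue$, where
$\delta_e=((\Phi_p-1)^eB)(F)\ge0$. So the increments $d_u=b_{u+1}-b_u$ do not
decrease, and
\[
b_{L\nu}-b_0\le\frac{L\nu}m\Delta\le\frac\Delta{16},\qquad
b_m-b_{m-\nu}\le\frac{k\nu}m\Delta\le\frac\Delta{16}.
\]
Let $y^*$ be the sum of the numbers $\nu d_u$ for
$u=L\nu,(L+1)\nu,\dots,m-\nu$. As $\nu d_u\ge b_u-b_{u-\nu}$, we get
$y^*\ge b_{m-\nu}-b_{L\nu}\ge\frac78\Delta$. By \eqref{cover}, $\C$ contains
$H_{x+y,b_m}$ for some multiple $y$ of $\nu$ with $0\le y\le y^*$. Hence
\[
H=\{G\mid B(G)=b_m\text{ and }H_{x+y,b_m}\in\C_G\}
\]
belongs both to $N$ and to $F\cat p^m$.

Cut $p^m$ into runs of length $\nu$. Keep the first $L$ runs, which do not
change $X$, and replace each later run by a run $p[t]^\nu$ with
$t\subseteq C$. By (N2) and \eqref{gain}, the set $G$ reached after $u$
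letters almost always has exactly $d_u$ pairs $(a,J)$ with $a\subseteq G$ and
$B_a\in\pi_Jp$. Let $E$ be any set of these pairs. Since twins agree on the
sections of $B$, (F3) provides $t$ such that the run starting at $G$ increases
$X$ by exactly $\nu|E|$. So we can choose the twins in such a way that the
total increase is $y$. By (N2) we almost always land at a set $G\in H$ with
$X(G)=x+y$. Continuing with the courses $\C'_G$, we obtain the Claim.

\smallskip
We now prove, by induction on $l\le j$, that if $\psi_{X(F),B(F)}$ is positive
at an extension $h_1$ of $h$ with last term $(l,F,n)$, then
$\varphi\cap[X=g]$ is positive at $h_1^-$. If $l<i$ or $l=0$, then almost
surely neither $B$ nor $X$ changes any more, and so $\psi_{X(F),B(F)}$ implies
$X=g$. Otherwise $l\in N$, and the required courses are given by (N1), the
Claim, and the induction hypothesis.

Finally, $X(F_j)$ and $B(F_j)$ are at most $|F_j|^k$. So the inequalities
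$2|F_j|^k<g\le B/2$ show that the extensions of $h$ in $\Psi$ belong to
$\psi_{X(F_j),B(F_j)}$, and \eqref{goal} follows.

\smallskip\noindent\emph{Second case: $\lambda>\rho(B)$.}
Here we wait until the value of $g$ is decided, and then insert all missing
elements of $X$ at once. Put $x=X(F_j)$ and
\[
\psi=\varphi\cap\varphi_1\cap[g\ge x]\cap[g\equiv x\ (\mathrm{mod}\ \nu)].
\]
This condition is in $N$ and is positive at $h$. We prove, by induction on
$l\in[i,j]$, that if $\psi$ is positive at an extension $h_1$ of $h$ with last
term $(l,F,n)$, and $X(F)=x$, then $\varphi\cap[X=g]$ is positive at $h_1^-$.
For $l>i$ this follows from (N1), (N3) and the induction hypothesis, because
$i$ is a mark of $\psi$.

Let $l=i$, and let $L$ be given. By Lemma \ref{cond}(ii) there is a
$(\lambda,n)$-course from $F$, opening with $o_i^{Ln}$, along which almost
every $G$ makes $\psi$ positive at $h_1\cat(i_1,G,n)$. We take it in $N$, so
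that also $X(G)=x$. Fix such a $G$. As $g\le2|G|^k$ on the extensions in
$\psi$, there is $v$ such that $\psi\cap[g=v]$ is positive at
$h_1\cat(i_1,G,n)$. The number $v-x$ is a non-negative multiple of $\nu$.

Put $H=H(\varphi\cap[g=v],h_1,i^*)$. Let $H'$ be the set of those $G'$ such
that some $(\lambda(i_1),n)$-course from $G'$ contains $H$. Both sets are in
$N$. The slot $i_1$ is a successor and is not a mark of $\varphi$. So
positivity at $i_1$, with the bound $i_1-1\ge i^*$, gives
$H'\in G\cat p_B^m$ for arbitrarily large multiples $m$ of $n$.

Take $m\ge v-x$, and replace the first $v-x$ letters $p_B$ by $p_B[\xi]$. By
(N2) we still land in $H'$. By (F1), (F2) and \eqref{gain}, the value of $X$
is now $v$. Continue to $H$ by a $(\lambda(i_1),n)$-course, which does not
change $X$, because $\lambda(i_1)<\lambda$.

Concatenating, we have a $(\lambda,\nu)$-course from $F$ that opens with
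$o_i^{L\nu}$, along which almost every $G''$ belongs to
$H(\varphi\cap[g=v],h_1,i^*)$ for $v=X(G'')$. This target is included in
$H(\varphi\cap[g=v],h_1,i')$ for every bound $i'$. Indeed, if $\cf(i)=\omega$
then $i\in Z'$ and $i'=0$, and otherwise we use the choice of $i^*$. By (F1)
and (P2), $X$ almost surely does not change after a slot below $i$. Hence
$G''\in H(\varphi\cap[X=g],h_1^-,i')$. This completes the induction, and
\eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P}]
List the pairs $(B,g)$, where $B\subseteq[\N]^k$ for some $k$ and $g\in\Pol$,
in a sequence of length $\ck$ in which each pair occurs cofinally often. Put
$\kappa_\gamma=(|\gamma|+\aleph_0)^+$. We construct non-decreasing sequences
$\Gamma_\gamma$, $Z_\gamma$, $\alpha_\gamma$ $(\gamma<\ck)$ such that
$|\Gamma_\gamma|,|Z_\gamma|,\alpha_\gamma<\kappa_\gamma$, and the family of
conditions $\Gamma_\gamma$ is included in a $(Z_\gamma,\alpha_\gamma)$-guide.

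By Proposition \ref{start} we can begin with $\Gamma_0=Z_0=\emptyset$ and
$\alpha_0=0$. At limits we take unions. The bounds persist because
$\kappa_\gamma$ is regular, and a guide exists because each relevant finite
intersection was already positive at an earlier step.

At step $\gamma$, pick a guide $\V$ as above, and let $(B,g)$ be the
$\gamma$-th pair.
\begin{enumerate}
\item If $[0\le2g\le B]\notin\V$, add the complement of this condition.
\item Otherwise, if $g$ is equal to a constant $v$ modulo $\V$, pick
$X\subseteq B$ with $v$ elements, and add the condition $[X=g]\in\V$.
\item Otherwise, by Lemma \ref{gap}, there is a least $j$ with
$[g>2|F_j|^k]\in\V$. Add this condition. If the hypotheses of Proposition
\ref{step} now hold with $\kappa=\kappa_\gamma$, apply it and add also
$[X=g]$.
\end{enumerate}
Suppose that a pair always falls under (3). The slots $j$ found at its
successive occurrences do not increase, so they are eventually constant. Hence
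Proposition \ref{step} is applied to this pair when $\gamma$ is large enough.

Thus, for every pair, $\bigcup_\gamma\Gamma_\gamma$ contains either the
complement of $[0\le2g\le B]$, or a condition $[X=g]$ with $X\subseteq B$.
These conditions mention only the final set, so they define subsets of $\II$.
Together with the sets $\{F\mid a\subseteq F\}$ they have the finite
intersection property, because any finitely many of them hold modulo one
guide. Any ultrafilter $\U$ that contains them all is as required.
\end{proof}

\section{Final remarks and open questions}\label{froq}

Theorem \ref{T} locates the set theoretic strength of the theories of
\cite{bd} and \cite{QSU}. It does not come from combining Euclid's principle
with Cantor's order, even in the presence of products. It comes from the
additional demand that sizes agree with a prescribed chain of finite
approximations. In a universe without P-points our equinumerosity still
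exists, but by \cite{QSU} no reordering of $\N$ makes it asymptotic.

Dividing by the numerosity of $\N$, one obtains in \zfc\ a finitely additive
probability on all subsets of $\N$, with values in a hyperreal field, that
gives all points the same positive weight. An event is at most as probable as
another one exactly when it is as probable as a subevent of it.

Finite dimension is used throughout Sections \ref{lim} and \ref{con}, because
it makes the operators $\Phi_p-1$ nilpotent on each counting function. For
this reason the proof does not apply to the larger family of all finitary
point sets, and it does not produce the gauge ultrafilters of \cite{FM}. We do
not know whether \zfc\ proves that the Subset Principle can hold on that
family, once \textsf{NP} is weakened to invariance under permutations of the
components.

The theorem transfers to point sets over any countable line. It remains to
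decide whether \zfc\ proves its analogue over uncountable lines, first of all
over the real line, in the setting of \cite{df}. Countability enters our
argument through the almost disjoint families of Section \ref{let} and through
the stabilization in Lemma \ref{cond}(iii).

\end{document}
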